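\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\cb}{\overline{\chi}}
\newcommand{\PP}{\mathcal P}
\begin{document}

\title[The sixth moment at the central point]{The error term in the sixth moment of Dirichlet $L$-functions at the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In 1970 Huxley \cite{Hu} used the large sieve to bound the sixth moment of Dirichlet $L$-functions, taken over the primitive characters of conductor at most $Q$, by $O(Q^2\log^9Q)$.

Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} later conjectured an asymptotic formula for each modulus $q$. Its main term is a sum over the ways of exchanging shifts between $L(s,\chi)$ and $L(s,\cb)$, and its error term is $O(q^{1/2+\epsilon})$. After summation over $q$ the predicted error is $O(Q^{3/2+\epsilon})$.

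Conrey, Iwaniec and Soundararajan \cite{CIS} confirmed this main term on average over $q$, with error $O(Q^{19/10+\epsilon})$. They needed an extra integration along the critical line. Its purpose is to suppress the unbalanced terms $\chi(m)\cb(n)$, in which one of $m$ and $n$ is far larger than the other.

Chandee, Li, Matom\"aki and Radziwi\l\l{} \cite{CLMR} estimated the unbalanced terms using Deligne's bound and the Kuznetsov formula. This gave an asymptotic formula at the central point itself, with the much weaker error $O(Q^{2-11/1196+\epsilon})$, which to our knowledge is the best so far. A related moment involving a modular form is treated by Chen and Lin \cite{CL}.

Here we show that the integration can be removed at no cost in the error term. At the central point we obtain, unconditionally, the error
\[
O(Q^{19/10+\epsilon})
\]
(Theorem \ref{main}). The saving in the exponent thus rises from $11/1196=0.0091\ldots$ to $1/10$. We do not reach the conjectured exponent $3/2$, which remains open.

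From \cite{CLMR} we take the evaluation of the diagonal and balanced terms, and the plan of making one summation variable the level in the Kuznetsov formula. The exponent in that paper was not optimized, but optimization alone would not give $1/10$: when $m\asymp Q^2$ and $n\asymp Q$, the spectral estimate outlined there saves only $Q^{11/192}$.

Our treatment of the unbalanced terms differs in three ways. We keep one root number while averaging over $\chi$, so that detecting primitivity costs no power of $Q$. We apply reciprocity and Poisson summation to the modulus before passing to the spectrum, which shortens the sums in the continuous spectrum. Finally, we control the exceptional eigenvalues by a fifth moment estimate (Theorem \ref{fifth}) that combines an average over levels with a large values argument.

\section{Background and notation}

\subsection{Dirichlet $L$-functions}
We write $\sum^\flat$ for a sum over the even primitive characters modulo $q$, and $\phi^\flat(q)$ for their number. For such a character,
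\[
\Lambda(\tfrac12+s,\chi)=(q/\pi)^{s/2}\Gamma(\tfrac14+\tfrac s2)L(\tfrac12+s,\chi)
=\varepsilon_\chi\Lambda(\tfrac12-s,\cb),
\]
where $\varepsilon_\chi=\tau(\chi)/\sqrt q$ and $\varepsilon_{\cb}=\varepsilon_\chi^{-1}$. If $(a,q)=1$ and $k\ge1$, then
\begin{equation}\label{orth}
\sumb_{\chi\bmod q}\varepsilon_\chi^k\,\cb(a)=\frac1{2q^{k/2}}\sum_\pm
\sum_{\substack{dw=q\\(d,w)=1}}\mu(d)^{k+1}\phi(w)
\sum_{x_1\cdots x_k\equiv\pm a\bar d^{\,k}\,(w)}e\Big(\frac{x_1+\dots+x_k}{w}\Big);
\end{equation}
compare \cite{IS} for $k=1$. To see this, open the Gauss sums. For $(x,q)=1$ the sum of $\chi(x)$ over all primitive characters is $\sum_{w\mid(q,x-1)}\mu(q/w)\phi(w)$. The sum of $e(x/q)$ over reduced residues $x\equiv y\pmod w$ is $\mu(d)e(y\bar d/w)$ if $(d,w)=1$, and is zero otherwise.

For $k=3$ the innermost sum in \eqref{orth} is $O(w^{1+\epsilon})$, by Deligne's bound and its extension to composite moduli \cite{Sm}. Hence
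\begin{equation}\label{deligne}
\sumb_{\chi\bmod q}\varepsilon_\chi^3\,\cb(a)\ll q^{1/2+\epsilon}.
\end{equation}

\subsection{Weights}
Fix a small $\eta>0$. The letter $C$ denotes absolute constants, and $X\lesssim Y$ means $X\ll_\eta Q^{C\eta}Y$. A quantity is \emph{negligible} if it is $O_J(Q^{-J})$ for every $J$. All lengths and levels are at most $Q^C$, so divisor functions and logarithms are $\lesssim1$.

A \emph{weight} is a smooth function $V$, supported in a fixed compact subset of $(0,\infty)$, with $V^{(j)}\ll_jQ^{C\eta j}$. A \emph{combination} is a sum or integral against a measure of total mass $\lesssim1$, up to a negligible error. By Mellin inversion, a function of several variables with the same support and derivative properties is a combination of products $\prod x_j^{it_j}$ with $t_j\lesssim1$. We refer to this as separating variables.

We put
\[
D(\chi;Y)=\sum_n\frac{\chi(n)}{\sqrt n}V\Big(\frac nY\Big),
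\]
where the weight $V$ may differ between occurrences. For even primitive $\chi$, Poisson summation gives
\[
D(\chi;Y)=2\varepsilon_\chi\sum_{m\ge1}\frac{\cb(m)}{\sqrt m}\Big(\frac{mY}q\Big)^{1/2}
\int_0^\infty\frac{V(x)}{\sqrt x}\cos\Big(\frac{2\pi mYx}q\Big)\,dx.
\]
Suppose that $q\asymp Q$. Divide the sum smoothly into dyadic ranges and separate variables. Then $D(\chi;Y)$ is a combination, with measure and weights independent of $q$ and $\chi$, of terms
\begin{equation}\label{dual}
\varepsilon_\chi\Big(\frac{YY'}Q\Big)^{1/2}\Big(\frac qQ\Big)^{it}D(\cb;Y'),
\qquad 1\ll Y'\lesssim\frac QY,\quad t\lesssim1.
\end{equation}

\subsection{Automorphic forms}
The letter $f$ denotes a cuspidal newform with trivial character, holomorphic or Maass, whose weight or spectral parameter $t_f$ is $\lesssim1$. Its level is $r_f$, and its normalized Hecke eigenvalues $\lambda_f(n)$ are real. Put $\vartheta_f=|\Im t_f|$ for Maass forms and $\vartheta_f=0$ for holomorphic forms. By Kim and Sarnak \cite{Ki}, $\vartheta_f\le7/64$, and the Satake parameters at $p$ have modulus at most $p^{7/64}$.

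Write $\|a\|^2=\sum|a_n|^2$, and let $r\sim R$ mean $R\le r<2R$. We use the estimates
\begin{align}
\sum_{r_f=r}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2&\lesssim(r+N)\|a\|^2,\label{LS}\\
\sum_{r_f\sim R}X^{4\vartheta_f}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2&\lesssim R(R+NX)\|a\|^2\qquad(X\ge1),\label{ELS}\\
\sum_{r_f=r}r^{4\vartheta_f}&\lesssim r.\label{dens}
\end{align}
The first two follow from Theorems 2 and 6 of Deshouillers and Iwaniec \cite{DI}, since the harmonic weight of a newform of level $r$ is $\gtrsim1/r$. The third follows from \eqref{LS} and the density theorem \cite[Theorem 11.7]{Iw}.

Let $r=sv$ with $(s,v)=1$. Let $0<x\ll1$, and let $F$ be a function such that $y\mapsto F(xy)$ is a weight. For $n,h\ge1$ set
\[
\mathcal K^\pm(n,h)=\sum_{\substack{c\equiv0\,(s)\\(c,v)=1}}
\frac{S(\pm n\bar v,h;c)}{c\sqrt v}\,F\Big(\frac{4\pi\sqrt{nh}}{c\sqrt v}\Big).
\]
These Kloosterman sums belong to the cusps $\infty$ and $\mathfrak a=1/s$ of $\Gamma_0(r)$, when the scaling matrix at $\mathfrak a$ is an Atkin--Lehner operator \cite{KY}. The Kuznetsov formula \cite[Theorem 1]{DI} reads
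\begin{equation}\label{kuz}
\mathcal K^\pm(n,h)=\sum_gF^\pm(g)\overline{\rho_{g,\infty}(\pm n)}\rho_{g,\mathfrak a}(h)
+\sum_{\mathfrak c}\int_{\mathbb R}F^\pm(t)\overline{\rho_{\mathfrak c,t,\infty}(\pm n)}\rho_{\mathfrak c,t,\mathfrak a}(h)\,dt.
\end{equation}
Here $g$ runs over orthonormal bases of holomorphic and Maass cusp forms, $\mathfrak c$ runs over the cusps, and the usual gamma factors are absorbed in the Fourier coefficients $\rho$.

The transforms $F^\pm$ decay faster than any power once the weight or spectral parameter exceeds $Q^{C\eta}$, so that part of the spectrum is negligible. They are $\lesssim1$ on the tempered spectrum, and $\lesssim x^{-2\vartheta}$ at an exceptional parameter $i\vartheta$. See \cite[Lemma 7.1]{DI} and \cite{BHM}; the last bound follows from the power series of the Bessel functions.

We choose each $g$ in the oldclass of a newform $f$ with $r_f\mid r$. For $\mathfrak b\in\{\infty,\mathfrak a\}$ we then have
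\begin{equation}\label{old}
\rho_{g,\mathfrak b}(\pm n)=\sum_{\ell\mid(n,\,r/r_f)}\xi^\pm_{g,\mathfrak b}(\ell)\sqrt\ell\,\lambda_f(n/\ell),
\qquad \xi^\pm_{g,\mathfrak b}(\ell)\lesssim r^{-1/2}.
\end{equation}
At $\infty$ this holds for every unit vector in the oldclass, by the explicit orthonormal basis in \cite[Section 5]{BM} and the bound of \cite{HL} for the first coefficient. It holds at $\mathfrak a$ because Atkin--Lehner operators are unitary and preserve oldclasses.

Let $k(r)$ be the largest integer whose square divides $r$. For $t\lesssim1$,
\begin{equation}\label{eis}
\sum_{\mathfrak c}|\rho_{\mathfrak c,t,\mathfrak b}(\pm n)|^2\lesssim\frac{k(r)\,(n,r)}r.
\end{equation}
Indeed, the left side is unchanged by a unitary change of basis of the Eisenstein series, and so is the same at both cusps. The orthonormal basis computed in \cite{BK} is indexed by the pairs $(\psi,r')$ with $\psi$ primitive and $\operatorname{cond}(\psi)^2\mid r'\mid r$. There are $\lesssim k(r)$ such pairs, and each has $n$-th coefficient $\lesssim((n,r)/r)^{1/2}$.

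\section{Averages over newforms}

\subsection{Smooth sums of Hecke eigenvalues}
Define $D(f;Y)$ in the same way as $D(\chi;Y)$, with $\lambda_f$ in place of $\chi$. For $Z\ge1$ and a sufficiently large constant $C$, put
\[
\PP_f(Z)=1+\int_{|t|\le Q^{C\eta}}\Big|\sum_{n\le Z}\frac{\lambda_f(n)}{n^{1/2+it}}\Big|\,dt.
\]
This majorant does not depend on any weight.

\begin{lemma}\label{short}
If $Z\ge Q^{C\eta}\min(Y,r_f/Y)$, then $D(f;Y)\lesssim\PP_f(Z)$.
\end{lemma}

\begin{proof}
If $Z\ge Q^{C\eta}Y$, apply Mellin inversion to $V$ on the imaginary axis. Otherwise write
\[
D(f;Y)=\frac1{2\pi i}\int\widetilde V(s)Y^sL(\tfrac12+s,f)\,ds,
\quad L(\tfrac12+s,f)=r_f^{-s}\gamma_f(s)L(\tfrac12-s,f).
\]
The factor $\gamma_f$ is holomorphic for $\Re s\le0$ and has modulus one on $\Re s=0$. On $\Re s=-J$ it is $O_J((Q^{C'\eta}(1+|s|))^{2J})$, for an absolute constant $C'$. Move the contour to that line and expand the Dirichlet series. The terms $n>Z$ are negligible, since $J$ is arbitrary and $Z\ge Q^{C\eta}r_f/Y$. For the other terms move the contour back to $\Re s=0$.
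\end{proof}

Given weights $V_1,\dots,V_4$ and lengths $N_j\gg1$, let
\begin{equation}\label{bdef}
b(n)=\sum_{n_1n_2n_3n_4=n}\ \prod_{j=1}^4V_j(n_j/N_j).
\end{equation}

\begin{lemma}\label{factor}
Let $d,u\le Q^C$ be positive integers. If $Z_j\ge Q^{C\eta}\min(N_j,r_f^{1/2})$ for each $j$, then
\[
\sum_{(un,d)=1}\frac{b(un)\lambda_f(n)}{\sqrt n}\lesssim\prod_{j=1}^4\PP_f(Z_j).
\]
\end{lemma}

\begin{proof}
With $n=n_1n_2n_3n_4$, define $\gamma$ by the formal identity
\[
\sum_{\substack{n_1,\dots,n_4\\u\mid n,\ (n,d)=1}}\frac{\lambda_f(n/u)}{\sqrt{n/u}}\prod_jn_j^{-s_j}
=\Big(\sum_{k_1,\dots,k_4}\gamma(\mathbf k)\prod_jk_j^{-s_j}\Big)\prod_jL(\tfrac12+s_j,f).
\]
The sum in the lemma equals $\sum_{\mathbf k}\gamma(\mathbf k)\prod_jD(f;N_j/k_j)$, where only $k_j\ll N_j$ occur. By Lemma \ref{short} it is enough to show that $\sum|\gamma(\mathbf k)|\lesssim1$ over this range.

The series for $\gamma$ is an Euler product. Suppose that $p\nmid du$, and let $a,a'$ be the Satake parameters. Put $X_j=p^{-1/2-s_j}$, and let $e_i$ be the elementary symmetric functions of the $X_j$. The factor at $p$ is
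\[
\frac{a\prod_j(1-a'X_j)-a'\prod_j(1-aX_j)}{a-a'}
=1-aa'\big(e_2-\lambda_f(p)e_3+\lambda_f(p^2)e_4\big).
\]
The absolute values of its coefficients have sum $1+O(1/p)$. If $p\mid du$, the bound $|\lambda_f(p^i)|\le(i+1)p^{7i/64}$ shows that the corresponding sum is $O((1+\operatorname{ord}_pu)^3)$. The product of these bounds over $p\le Q^C$ is $\lesssim1$.
\end{proof}

\subsection{A large sieve for an arbitrary set of newforms}
The next lemma is proved by the method of Duke and Kowalski \cite{DK}. For inequalities of this kind on $GL_n$, see Pascadi and Thorner \cite{PT}.

\begin{lemma}\label{RS}
If $\mathcal S$ is any set of newforms with $r_f\sim R$, then
\[
\sum_{f\in\mathcal S}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\lesssim(N+R^2|\mathcal S|)\|a\|^2.
\]
\end{lemma}

\begin{proof}
By duality and positivity it suffices to prove that, for $f,g\in\mathcal S$,
\begin{equation}\label{gram}
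\sum_{n,k\ge1}\lambda_f(n)\lambda_g(n)e^{-nk^2/N}\lesssim N\,\mathbf 1_{f=g}+R^2.
\end{equation}
The relevant Dirichlet series is $L(s,f\times g)\prod_{p\mid r_fr_g}E_p(s)$, where
\[
E_p(s)=(1-p^{-2s})^{-1}L_p(s,f\times g)^{-1}\sum_{i\ge0}\lambda_f(p^i)\lambda_g(p^i)p^{-is}.
\]
Since $|\lambda_f(p^i)|\le p^{-i/2}$ for $p\mid r_f$, the last sum is bounded for $\Re s\ge\eta$. The polynomial $L_p^{-1}$ has degree at most four. By the local formulas in \cite[Section 1]{GJ}, its inverse roots have modulus at most $1$ unless $p^2\mid(r_f,r_g)$, and in that case they have modulus at most $p^{7/32}$.

The conductor of $f\times g$ is at most $r_f^2r_g^2/(r_f,r_g)$, by \cite{BH}. The convexity bound \cite{Li} therefore shows that on $\Re s=\eta$ our series is
\[
\lesssim(1+|s|)^C\frac{r_fr_g}{(r_f,r_g)^{1/2}}\prod_{p^2\mid(r_f,r_g)}p^{7/8}\ll(1+|s|)^CR^2.
\]
To the right of this line it has a pole only when $f=g$. That pole is at $s=1$ and has residue $\lesssim1$. Mellin inversion gives \eqref{gram}.
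\end{proof}

\subsection{A fifth moment with exceptional weights}

\begin{theorem}\label{fifth}
Let $R\ge1$, $Z_0\gtrsim Q^{2/15}$ and $1\le Z\lesssim R^{1/2}$. Suppose that the numbers $\omega(r)\ge0$, for $r\sim R$, satisfy
\begin{equation}\label{omega}
\omega(r)\lesssim\frac1R\min\Big(1,\frac Q{Z_0R}\Big)^{1/2},
\qquad\sum_{r\sim R}r\,\omega(r)\lesssim\frac Q{Z_0}.
\end{equation}
Let $P_f=\sum_{n\le Z}a_n\lambda_f(n)n^{-1/2}$ with $|a_n|\le1$. Then
\[
\sum_{r_f\sim R}\omega(r_f)\Big(\frac{Q^3}{Z_0Z^5}\Big)^{\vartheta_f}|P_f|^5
\lesssim\max\Big(1,\frac Z{Z_0}\Big)^{71/64}Q^{9/10}.
\]
\end{theorem}

\begin{remark}
By H\"older's inequality in $t$, the same bound holds with $\PP_f(Z)$ in place of $|P_f|$.
\end{remark}

\begin{proof}
The case $Z>Z_0$ follows from the case $Z=Z_0$, applied to $\omega(r)Z_0/Z$, because $1+7/64=71/64$. If $Z\le Z_0$, decreasing $Z_0$ weakens \eqref{omega} and increases the sum. We may therefore suppose that
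\[
Z=Q^z,\qquad Z_0=Q^\theta,\qquad R=Q^\sigma,\qquad\theta=\max(z,\tfrac2{15}),\qquad\sigma\ge2z.
\]
Here and below we suppress errors $O(\eta)$ in exponents. Put $K=Q^{3-\theta-5z}$.

For a fixed integer $k$, the Hecke relations give
\[
P_f^k=\sum_{(d,r_f)=1}\frac1d\sum_{nd^2\le Z^k}\frac{c_d(n)\lambda_f(n)}{\sqrt n},
\]
where $c_d(n)\lesssim1$ does not depend on $f$. Apply Cauchy's inequality in $d$ and drop the condition $(d,r_f)=1$. With $U_k=R+Z^k$, we obtain
\begin{align}
\sum_{r_f=r}|P_f|^{2k}&\lesssim U_k\qquad(r\sim R),\label{M1}\\
\sum_{r_f\sim R}X^{4\vartheta_f}|P_f|^{2k}&\lesssim RU_k\max\Big(1,\frac{Z^kX}{U_k}\Big)^{7/16}\qquad(X>0),\label{M2}\\
\sum_{f\in\mathcal S}|P_f|^{2k}&\lesssim Z^k+R^2|\mathcal S|.\label{M3}
\end{align}
These come from \eqref{LS}, \eqref{ELS} and Lemma \ref{RS} respectively. For \eqref{M2} we use \eqref{ELS} with the parameter $U_k/Z^k$, together with $4\vartheta_f\le7/16$. There are now four cases.

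\medskip\noindent
\textbf{Case 1:} $\theta\le2/7$ and $\sigma\le4/5+\theta$. Choose $X_2$ and $X_3$ with $X_2X_3=K^{1/2}$ and $Z^2X_2/U_2=Z^3X_3/U_3$. Cauchy's inequality and \eqref{M2}, for $k=2$ and $3$, give
\[
\sum_{r_f\sim R}K^{\vartheta_f}|P_f|^5\lesssim R\big(U+U^{9/16}(K^{1/4}Z^{5/2})^{7/16}\big),
\qquad U=(U_2U_3)^{1/2}.
\]
We have $K^{1/4}Z^{5/2}\le Q^{3/4+\theta}$, $U\lesssim Q^a$ and $R\,\omega(r)\lesssim Q^{-\nu}$, where
\[
a=\max\Big(\sigma,\frac{\sigma+3\theta}2\Big),\qquad
\nu=\max\Big(0,\frac{\sigma+\theta-1}2\Big).
\]
The first term contributes the exponent
\[
a-\nu\le\max\Big(\frac{1+\sigma-\theta}2,\frac12+\theta\Big)\le\frac9{10}.
\]
The second contributes $\frac9{16}a-\nu+\frac7{16}(\frac34+\theta)$. If $a=\sigma$, this is at most
\[
\frac{53}{64}+\frac{\sigma-\theta}{16}\le\frac{53}{64}+\frac1{20}<\frac9{10}.
\]
Otherwise $\frac9{16}a-\nu\le\frac9{16}(a-\nu)\le\frac9{16}(\frac12+\theta)$, and the exponent is at most $\frac{39}{64}+\frac27<\frac9{10}$.

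\medskip\noindent
\textbf{Case 2:} $\theta\le2/7$ and $\sigma>4/5+\theta$. Let $k$ be the largest integer not exceeding $10$ with $kz\le\sigma$. Then $k\ge3$. Put $\beta=1-5/(2k)$. By H\"older's inequality, \eqref{M1} and \eqref{dens},
\[
\sum_{r_f=r}r^{4\beta\vartheta_f}|P_f|^5\lesssim r.
\]
Using the second condition in \eqref{omega}, we get the exponent $1-\theta+\frac7{64}\max(0,E)$, where
\[
E=3-\theta-5z-4\sigma+10\sigma/k.
\]
If $k<10$, then $\sigma/k<4z/3$, so $E\le\frac{10}3\theta-\frac15$. If $k=10$, then $E\le\frac35-4\theta$, which is smaller. The exponent is therefore at most
\[
1-\theta+\frac7{64}\Big(\frac{10}3\theta-\frac15\Big)
\le\frac{13}{15}+\frac7{64}\cdot\frac{11}{45}<\frac9{10}.
\]

\medskip\noindent
\textbf{Case 3:} $\theta=z>2/7$ and $\sigma\ge4/5$. At each level use Cauchy's inequality and \eqref{M1} for $k=2$ and $3$. The second condition in \eqref{omega} gives the exponent
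\[
1-\theta+\tfrac12\max(0,3\theta-\sigma)+\tfrac7{64}\max(0,3-6\theta).
\]
For $\theta\le2/5$ this is at most $\frac{297}{320}-\frac5{32}\theta<\frac9{10}$. For $\theta\ge2/5$ we use $\sigma\ge2\theta$, and it is at most $\frac45+\frac{21}{320}<\frac9{10}$.

\medskip\noindent
\textbf{Case 4:} $\theta=z>2/7$ and $2\theta\le\sigma<4/5$. Here we use $\omega(r)\lesssim Q^{(1-\theta-3\sigma)/2}$. Take $k=2$ and $X=K^{1/4}$ in \eqref{M2}. Since $Z^2X=Q^{3/4+\theta/2}>R$, we find
\[
\sum_{r_f\sim R}\omega(r_f)K^{\vartheta_f}|P_f|^4\lesssim Q^{53/64-9\theta/32+\sigma/16}=Q^{9/10-y},
\qquad y=\frac{23}{320}+\frac{9\theta}{32}-\frac\sigma{16}.
\]
This disposes of the forms with $|P_f|\le Q^y$.

Let $\mathcal S$ be the set of the remaining forms. We argue as in the Hal\'asz--Montgomery method. We have
\[
8y-\sigma=\frac{23}{40}+\frac{9\theta}4-\frac{3\sigma}2\ge\frac1{56},
\]
so $R^2|\mathcal S|\le Q^{-1/28}\sum_{\mathcal S}|P_f|^{16}$. For small $\eta$, the last term of \eqref{M3} with $k=8$ can thus be absorbed in the left side. It follows that
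\[
\sum_{f\in\mathcal S}|P_f|^5\le Q^{-11y}\sum_{f\in\mathcal S}|P_f|^{16}\lesssim Q^{8\theta-11y}.
\]
The set $\mathcal S$ therefore contributes the exponent
\[
\frac{1-\theta-3\sigma}2+\frac7{64}(3-6\theta)+8\theta-11y
=\frac3{80}+\frac{15\theta}4-\frac{13\sigma}{16}
\le\frac3{80}+\frac{17\sigma}{16}\le\frac{71}{80}.
\]
This is less than $9/10$, which finishes the last case.
\end{proof}

\section{Averages over Dirichlet characters}

Throughout this section $\Phi$ is a weight.

\subsection{Sums with one root number}

\begin{theorem}\label{one}
Let $1\ll M_1\le M_2\lesssim Q$ and $N_1,\dots,N_4\gg1$. Put $M=M_1M_2$, $N=N_1N_2N_3N_4$ and $Z_0=Q/M_1$. Suppose that
\begin{equation}\label{hyp}
Z_0\gtrsim\max(Q^{2/15},N_1,\dots,N_4),\qquad MN\lesssim Q^{14/5},\qquad N\lesssim MQ^{3/5}.
\end{equation}
Then
\[
\mathcal T:=\sum_q\Phi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}\varepsilon_\chi
D(\chi;M_1)D(\chi;M_2)\prod_{j=1}^4D(\cb;N_j)\lesssim Q^{19/10}.
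\]
\end{theorem}

\begin{proof}
Write $m=m_1m_2$, let $V_5$ and $V_6$ be the weights attached to $m_1$ and $m_2$, and define $b(n)$ by \eqref{bdef}. By \eqref{orth} with $k=1$,
\begin{multline*}
\mathcal T=\frac12\sum_\pm\sum_{m_1,m_2,n}\frac{V_5(m_1/M_1)V_6(m_2/M_2)b(n)}{\sqrt{mn}}\\
\times\sum_{\substack{(d,w)=1\\(dw,mn)=1}}\frac{\mu^2(d)\phi(w)}{\sqrt{dw}}
\Phi\Big(\frac{dw}Q\Big)e\Big(\pm\frac{n\overline{md}}w\Big).
\end{multline*}

\medskip\noindent
\textbf{Summation over the modulus.} Checking one prime at a time, we have
\[
\phi(w)\mathbf 1_{(w,n)=1}=w\sum_{uv\mid w,\ u\mid n}\frac{\mu(uv)\phi(u)}{uv}.
\]
Insert this identity, write $w=uvk$, replace $n$ by $un$, and put $c=md$. Reciprocity gives
\[
e\Big(\pm\frac{un\bar c}w\Big)=e\Big(\mp\frac{n\overline{vk}}c\Big)e\Big(\pm\frac{un}{mdw}\Big).
\]
The only arithmetic condition on $k$ is $(k,c)=1$. Poisson summation in $k$ modulo $c$ yields
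\begin{multline}\label{pois}
\mathcal T=\frac{Q^{3/2}}2\sum_\pm\sum_{duv\ll Q}\frac{\mu^2(d)\mu(uv)\phi(u)}{(duv)^2}
\sum_{m_1,m_2,n}\frac{V_5(m_1/M_1)V_6(m_2/M_2)b(un)}{\sqrt{mun}}\\
\times\sum_{h\in\mathbb Z}\frac{S(\mp n\bar v,h;c)}c\,\widehat\Omega\Big(\frac{hQ}{d^2uvm}\Big).
\end{multline}
Here $(d,uv)=(m,duv)=(n,d)=1$, and $\widehat\Omega$ is the Fourier transform of
\[
\Omega(y)=y^{1/2}\Phi(y)e\Big(\pm\frac{un}{mQy}\Big).
\]
By \eqref{hyp} we have $un/(mQ)\lesssim Q^{-2/5}$, so $\Omega$ is a weight.

When $h=0$ the Kloosterman sum is a Ramanujan sum, of modulus at most $(n,c)$. These terms contribute $\lesssim Q^{3/2}(N/M)^{1/2}\lesssim Q^{9/5}$.

We divide the other terms smoothly into the ranges
\[
|h|\asymp H=\frac{d^2uvM}{Q\Delta},
\]
where $\Delta$ is a power of $2$. Up to a negligible error, $1\lesssim\Delta\le Q^C$. Negative $h$ are reduced to positive $h$ by $S(a,b;c)=S(-a,-b;c)$.

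Next remove the condition $(m_2,du)=1$ by M\"obius inversion, with a variable $j\mid du$. Then $c$ runs over the multiples of $s=m_1dj$ that are prime to $v$, and $(s,v)=1$. So the level will be
\[
r=m_1djv.
\]
The quantity $\sqrt{nh}/(c\sqrt v)$ has size $x$, where
\begin{equation}\label{xdef}
x^2=\frac N{MQ\Delta}\lesssim Q^{-2/5}.
\end{equation}
For fixed $d,u,v,j,m_1$, separate the variables $n$, $h$ and $\sqrt{nh}/(c\sqrt v)$, and absorb the resulting power $n^{it}$ in the weights that define $b$. Since
\[
\frac{Q^{3/2}u}{(duv)^2}\cdot\frac{\sqrt{Hv}}{\sqrt{Mu}}=\frac Q{duv\sqrt\Delta},
\]
equation \eqref{pois} gives
\begin{equation}\label{reduced}
\mathcal T\lesssim Q^{9/5}+Q\sum_\Delta\frac1{\sqrt\Delta}
\sum_{d,u,v}\ \sum_{j\mid du}\ \sum_{m_1\asymp M_1}\frac{\sup|\mathcal U|}{duv},
\end{equation}
where the supremum is over the signs and weights in
\[
\mathcal U=\sum_{(n,d)=1}\frac{b(un)}{\sqrt n}\sum_{h\ge1}\frac{V(h/H)}{\sqrt h}\,\mathcal K^\pm(n,h).
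\]
We expand $\mathcal K^\pm$ by \eqref{kuz}.

\medskip\noindent
\textbf{The continuous spectrum.} By Cauchy's inequality over the cusps and \eqref{eis}, its contribution to $\mathcal U$ is
\[
\lesssim\frac{k(r)}r\sum_{n\ll N/u}\sum_{h\ll H}\Big(\frac{(n,r)(h,r)}{nh}\Big)^{1/2}
\lesssim\frac{k(r)}r\Big(\frac{NH}u\Big)^{1/2}
\lesssim\frac{k(r)}r\,d\sqrt v\Big(\frac{MN}Q\Big)^{1/2}.
\]
Each $r$ has $\lesssim1$ factorizations $m_1djv$, and $\sum_{r\le Q^C}k(r)/r\ll\log^2Q$. The contribution to \eqref{reduced} is therefore $\lesssim Q(MN/Q)^{1/2}\lesssim Q^{19/10}$.

\medskip\noindent
\textbf{The cusp forms.} Consider the oldclass of a newform $f$ with $r_f\mid r$ and $r_f\sim R$. Put
\[
Z_i=Q^{C\eta}\min(N_i,R^{1/2})\quad(1\le i\le4),\qquad
Z_5=Q^{C\eta}\min\Big(\frac{Q\Delta}{M_2},R^{1/2}\Big).
\]
By \eqref{old} and Lemma \ref{factor}, with $u\ell$ in place of $u$, the sum over $n$ is $\lesssim r^{-1/2}\prod_{i\le4}\PP_f(Z_i)$.

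By \eqref{old} again, the sum over $h$ is $\sum_{\ell\mid r/r_f}\xi(\ell)D(f;H/\ell)$. Since $j\le du$,
\[
\frac{r_f\ell}H\le\frac rH\ll\frac j{du}\cdot\frac{Q\Delta}{M_2}\le\frac{Q\Delta}{M_2}.
\]
Lemma \ref{short} shows that this sum is $\lesssim r^{-1/2}\PP_f(Z_5)$.

Hence, for given $R$ and $\Delta$, the contribution to \eqref{reduced} is
\begin{equation}\label{cusp}
\lesssim\frac Q{\sqrt\Delta}\sum_{r_f\sim R}\omega(r_f)\,x^{-2\vartheta_f}\prod_{i=1}^5\PP_f(Z_i),
\qquad\omega(r')=\sum_{\substack{d,u,v,j,m_1\\r'\mid r}}\frac1{duv\,r}.
\end{equation}
We verify \eqref{omega} for these numbers. First,
\[
\sum_{r'}r'\omega(r')\lesssim\sum_{d,u,v,j,m_1}\frac1{duv}\lesssim M_1=\frac Q{Z_0}.
\]
For the pointwise bound write $j=j_1j_2$ and $u=j_2u'$, with $j_1\mid d$. Then $r/m_1\le(dj_2v)^2$, so
\[
\frac1{duv}\le\frac1{u'}\Big(\frac{m_1}r\Big)^{1/2}\ll\frac1{u'}\min\Big(1,\frac{M_1}r\Big)^{1/2}.
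\]
Summing over $u'$, over the factorizations of $r$, and over the multiples $r$ of $r'$ gives the first condition in \eqref{omega}.

Now $M=QM_2/Z_0$, $M_2\lesssim Q\Delta/Z_5$ and $N\gtrsim Z_1Z_2Z_3Z_4$. So \eqref{xdef} gives
\[
x^{-2}\lesssim\frac{\Delta^2Q^3}{Z_0Z_1\cdots Z_5},
\qquad
x^{-2\vartheta_f}\lesssim\Delta^{7/32}\prod_{i=1}^5\Big(\frac{Q^3}{Z_0Z_i^5}\Big)^{\vartheta_f/5}.
\]
Moreover $Z_i\lesssim Z_0$ for $i\le4$, and $Z_5\lesssim\Delta Z_0$ because $M_1\le M_2$. By H\"older's inequality and Theorem \ref{fifth}, the expression in \eqref{cusp} is
\[
\lesssim Q^{19/10}\Delta^{-1/2+7/32+71/320}=Q^{19/10}\Delta^{-19/320}\lesssim Q^{19/10}.
\]
There are $\lesssim1$ dyadic values of $R$ and $\Delta$, so the theorem follows.
\end{proof}

\subsection{Sums with three root numbers}

\begin{theorem}\label{three}
If $N_1,\dots,N_6\gg1$ and $L=N_1\cdots N_6\lesssim Q^{12/5}$, then
\[
\sum_q\Phi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}\varepsilon_\chi^3\prod_{j=1}^6D(\cb;N_j)\lesssim Q^{19/10}.
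\]
\end{theorem}

\begin{proof}
By \eqref{deligne} the sum is $\lesssim Q^{3/2}L^{1/2}$. This suffices if $L\le Q^{4/5}$.

Suppose that $L>Q^{4/5}$. Order the lengths so that $N_1\le\dots\le N_6$, and put $N=N_1N_2N_3N_4$. Then $N_6>Q^{2/15}$ and $N_5N_6\ge L^{1/3}$. Apply \eqref{dual} to the two longest sums. This removes two root numbers and leaves a combination of terms
\[
\Big(\frac{MN_5N_6}{Q^2}\Big)^{1/2}\mathcal T,
\]
with $\mathcal T$ as in Theorem \ref{one}. Here $M\lesssim Q^2/(N_5N_6)$, and the shorter dual length satisfies $M_1\lesssim Q/N_6$.

We have $M\lesssim Q^2$ and $N\le L^{2/3}\lesssim Q^{8/5}$. Cauchy's inequality and the multiplicative large sieve therefore give $\mathcal T\lesssim Q^2$. This is enough unless $MN_5N_6\ge Q^{9/5}$. In that case
\[
\frac NM\le\frac L{Q^{9/5}}\lesssim Q^{3/5},\qquad
MN\lesssim\frac{Q^2L}{(N_5N_6)^2}\le Q^2L^{1/3}\lesssim Q^{14/5},
\]
and $Q/M_1\gtrsim N_6$. Thus \eqref{hyp} holds and Theorem \ref{one} applies.
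\end{proof}

\subsection{The sixth moment}
Let $A=\{\alpha_1,\alpha_2,\alpha_3\}$ and $B=\{\beta_1,\beta_2,\beta_3\}$ be labelled sets of shifts, and let $B^-=\{-\beta:\beta\in B\}$. Define
\begin{align*}
\Lambda(\chi;A,B)&=\prod_{\alpha\in A}\Lambda(\tfrac12+\alpha,\chi)\prod_{\beta\in B}\Lambda(\tfrac12-\beta,\cb),\\
G(s)&=\prod_{\alpha\in A}\Gamma\Big(\frac{s+\alpha}2\Big)\prod_{\beta\in B}\Gamma\Big(\frac{s-\beta}2\Big),
\end{align*}
and put $\delta=\frac12\sum_j(\alpha_j-\beta_j)$. Let $I_A(m)$ be the $m$-th coefficient of $\prod_{\alpha\in A}\zeta(s+\alpha)$. Set
\[
\mathcal Q(q;A,B)=\Big(\frac q\pi\Big)^\delta G(\tfrac12)
\sum_{(m,q)=1}\frac{I_A(m)I_{B^-}(m)}{m^{2s}}\bigg|_{s=1/2},
\]
where the value is taken by meromorphic continuation. The main term conjectured in \cite{CFKRS} is built from
\[
\widetilde{\mathcal Q}(q;A,B)=\sum_{\substack{S\subset A,\ T\subset B\\|S|=|T|}}
\mathcal Q\big(q;(A\setminus S)\cup T,(B\setminus T)\cup S\big).
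\]
The poles of the summands cancel, and $\widetilde{\mathcal Q}$ is holomorphic for small shifts \cite[Section 2.5]{CFKRS}.

\begin{theorem}\label{main}
Let $\Psi$ be a fixed smooth function supported on $[1,2]$, and suppose that all the shifts are $O(1/\log Q)$. For every $\epsilon>0$,
\[
\sum_q\Psi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}\Lambda(\chi;A,B)
=\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\widetilde{\mathcal Q}(q;A,B)+O(Q^{19/10+\epsilon}).
\]
\end{theorem}

Before the proof we record what is needed from \cite{CLMR}, where the method of \cite{CIS} is adapted to the central point. Put
\begin{align*}
\Pi(s)&=\prod_{\alpha\in A,\,\beta\in B}\Big(s^2-\frac{(\alpha-\beta)^2}4\Big)^3,\\
W(y;q)&=\Big(\frac q\pi\Big)^\delta\frac1{2\pi i}\int_{(1)}G(\tfrac12+s)\Pi(s)\Big(\frac{\pi^3y}{q^3}\Big)^{-s}\frac{ds}s,\\
\mathcal M(A,B)&=\sum_q\Psi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}\sum_{m,n}
\frac{I_A(m)I_{B^-}(n)\chi(m)\cb(n)}{\sqrt{mn}}W(mn;q).
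\end{align*}
Let $V_0$ be smooth and supported on $[1/2,5/2]$, with $\sum_XV_0(m/X)=1$ for $m\ge1$, where $X$ runs over the powers of $2$. Let $\mathcal D$ be the part of $\mathcal M(A,B)$ with $m=n$. Let $\mathcal O(X,Y)$ be the part with $m\ne n$, with the factor $V_0(m/X)V_0(n/Y)$ inserted.

\begin{proposition}[{\cite[Lemma 3.1, Propositions 3.5 and 3.6]{CLMR}}]\label{quoted}
Suppose that the shifts are $O(1/\log Q)$ and that $\alpha_i\ne\beta_j$ for all $i,j$. Then $\Pi(0)$ times the left side in Theorem \ref{main} equals $\mathcal M(A,B)+\mathcal M(B,A)$. Moreover, for every fixed $\delta_0>0$,
\begin{multline*}
\mathcal D+\sum_{\max(X,Y)\le Q^{2-\delta_0}}\mathcal O(X,Y)\\
=\Pi(0)\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\widetilde{\mathcal Q}_{\le1}(q;A,B)
+O\big(Q^{2-\delta_0/2+\epsilon}+Q^{7/4+3\delta_0/4+\epsilon}\big),
\end{multline*}
where $\widetilde{\mathcal Q}_{\le1}$ consists of the terms of $\widetilde{\mathcal Q}$ with $|S|=|T|\le1$.
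\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $|\alpha_i-\beta_j|\ge1/\log Q$ for all $i,j$, so that $|\Pi(0)|\gg(\log Q)^{-54}$. Take $\delta_0=1/5$ in Proposition \ref{quoted}. Both of its error terms are then $O(Q^{19/10+\epsilon})$. Also
\[
\widetilde{\mathcal Q}_{\le1}(q;A,B)+\widetilde{\mathcal Q}_{\le1}(q;B,A)=\widetilde{\mathcal Q}(q;A,B).
\]
So we need only bound the terms $\mathcal O(X,Y)$ with $\max(X,Y)>Q^{9/5}$. Replacing $\chi$ by $\cb$ if necessary, we may assume that $X>Q^{9/5}$.

By the decay of $W$, the terms with $XY>Q^{3+\eta}$ have a negligible total. For the others $Y\le Q^{6/5+\eta}$, so the condition $m\ne n$ is automatic. Move the contour defining $W$ to $\Re s=1/\log Q$ and truncate it at $|\Im s|=Q^\eta$. Open $I_A$ and $I_{B^-}$, divide the six variables smoothly into dyadic ranges, and separate variables. Then $\mathcal O(X,Y)$ is a combination of sums
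\[
\sum_q\Phi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}\prod_{i=1}^3D(\chi;X_i)D(\cb;Y_i),
\qquad X_1X_2X_3\asymp X,\quad Y_1Y_2Y_3\asymp Y.
\]
Apply \eqref{dual} to the three sums $D(\chi;X_i)$. This produces a combination of the sums in Theorem \ref{three}, with
\[
L\lesssim\frac{Q^3Y}X\lesssim\frac{Q^6}{X^2}\le Q^{12/5}.
\]
Hence $\mathcal O(X,Y)\lesssim Q^{19/10}$. Taking $\eta$ small in terms of $\epsilon$ proves the theorem for separated shifts.

Finally, suppose only that the shifts have modulus at most $c_0/\log Q$. The difference between the two sums in the theorem is holomorphic in the shifts. We have bounded it on the product of the six circles of radii $(c_0+i)/\log Q$, for $1\le i\le6$. The maximum principle extends the bound to the enclosed polydisc.
\end{proof}

\section{Examples}

\subsection{The central point}
Setting every shift equal to zero in Theorem \ref{main} gives
\[
\sum_q\Psi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}|L(\tfrac12,\chi)|^6
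=\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\frac{\widetilde{\mathcal Q}(q;0,0)}{\Gamma(1/4)^6}
+O(Q^{19/10+\epsilon}).
\]
The quotient on the right is the polynomial of degree nine in $\log q$ predicted in \cite{CFKRS}, with coefficients that depend on the primes dividing $q$.

\subsection{Six equal lengths}
Take $N_1=\dots=N_6=Q^\theta$ in Theorem \ref{three}. The principal terms in the proof of Theorem \ref{one} then have level about $Q^{1-\theta}$, and $x^{-2}=Q^{3-6\theta}$. Three values of $\theta$ show where the different estimates are needed.

At $\theta=2/15$ the bound \eqref{deligne} gives exactly $Q^{19/10}$, and the spectral argument takes over.

At $\theta=1/3$ each of the five Hecke sums has length equal to the square root of the level. Using only \eqref{LS} and $\vartheta_f\le7/64$ in Theorem \ref{fifth} would give the exponent $\frac56+\frac7{64}=\frac{181}{192}$, which exceeds $9/10$. This is the range that requires the large values argument of Case 4.

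At $\theta=2/5$ our bound for the continuous spectrum reaches $Q^{19/10}$. This value corresponds to $\delta_0=1/5$, which is also where the two error terms of Proposition \ref{quoted} are equal. A further improvement along these lines would therefore require a better evaluation of the balanced terms as well.

\begin{thebibliography}{99}

\bibitem{BK} V. Blomer and R. Khan, Twisted moments of $L$-functions and spectral reciprocity, \emph{Duke Math. J.} 168 (2019), 1109--1177.

\bibitem{BHM} V. Blomer, G. Harcos and P. Michel, A Burgess-like subconvex bound for twisted $L$-functions, \emph{Forum Math.} 19 (2007), 61--105.

\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, The second moment of twisted modular $L$-functions, \emph{Geom. Funct. Anal.} 25 (2015), 453--516.

\bibitem{BH} C. J. Bushnell and G. Henniart, An upper bound on conductors for pairs, \emph{J. Number Theory} 65 (1997), 183--196.

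\bibitem{CLMR} V. Chandee, X. Li, K. Matom\"aki and M. Radziwi\l\l, The sixth moment of Dirichlet $L$-functions at the central point, arXiv:2409.01457.

\bibitem{CL} Z. Chen and Y. Lin, The second moment of twisted modular $L$-functions and Dirichlet $L$-functions at the central point, arXiv:2608.25812.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, Integral moments of $L$-functions, \emph{Proc. London Math. Soc.} 91 (2005), 33--104.

\bibitem{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, The sixth power moment of Dirichlet $L$-functions, \emph{Geom. Funct. Anal.} 22 (2012), 1257--1288.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, Kloosterman sums and Fourier coefficients of cusp forms, \emph{Invent. Math.} 70 (1982), 219--288.

\bibitem{DK} W. Duke and E. Kowalski, A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations, \emph{Invent. Math.} 139 (2000), 1--39.

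\bibitem{GJ} S. Gelbart and H. Jacquet, A relation between automorphic representations of $GL(2)$ and $GL(3)$, \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 471--542.

\bibitem{HL} J. Hoffstein and P. Lockhart, Coefficients of Maass forms and the Siegel zero, \emph{Ann. of Math.} 140 (1994), 161--181.

\bibitem{Hu} M. N. Huxley, The large sieve inequality for algebraic number fields II, \emph{Proc. London Math. Soc.} 21 (1970), 108--128.

\bibitem{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{IS} H. Iwaniec and P. Sarnak, Dirichlet $L$-functions at the central point, in \emph{Number Theory in Progress}, vol. 2, de Gruyter, 1999, 941--952.

\bibitem{Ki} H. H. Kim, Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$, with Appendix 2 by H. H. Kim and P. Sarnak, \emph{J. Amer. Math. Soc.} 16 (2003), 139--183.

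\bibitem{KY} E. M. K{\i}ral and M. P. Young, Kloosterman sums and Fourier coefficients of Eisenstein series, \emph{Ramanujan J.} 49 (2019), 391--409.

\bibitem{Li} X. Li, Upper bounds on $L$-functions at the edge of the critical strip, \emph{Int. Math. Res. Not.} (2010), 727--755.

\bibitem{PT} A. Pascadi and J. Thorner, Large sieves for $GL_n$ and applications, preprint, 2025.

\bibitem{Sm} R. A. Smith, On $n$-dimensional Kloosterman sums, \emph{J. Number Theory} 11 (1979), 324--343.

\end{thebibliography}
\end{document}
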